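\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof:}}{\ $\Box$\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\adr}{{\rm ad}_r\,}

\begin{document}

\begin{center}
{\large\bf A Rank One Proof of the Restriction Theorem\\
for Quantum Zonal Spherical Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Letzter's theorem that restriction to the torus
identifies the biinvariants of a quantum symmetric pair with the
invariants of the restricted Weyl group. In rank one the biinvariants
are generated by a single Laurent polynomial with three terms, and the
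theorem reduces to comparing its two outer coefficients. The proof uses
no unitarity, no specialization at $q=1$, no braid group action and no
list of symmetric pairs. It also determines exactly the parameters for
which the theorem holds.
\end{abstract}

\centerline{INTRODUCTION}
\medskip

A zonal spherical function on a compact symmetric space restricts to a
Weyl group invariant function on a maximal flat torus. The reason is
that every reflection is realized in the isotropy group. This
explanation is not available for the quantum symmetric spaces of
Koornwinder [K] and Letzter [L2], where the isotropy group is replaced
by a coideal subalgebra. Letzter [L] found that the conclusion survives
if the coideal subalgebras acting on the two sides are suitably matched.
Her theorem underlies the identification of quantum zonal spherical
functions with Macdonald and Koornwinder polynomials ([L3], [S]).

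Let $\theta$ be a maximally split involution of a semisimple Lie algebra
$\g$, with restricted root system $\Sigma$ and restricted Weyl group
$W$. Let $\mathcal B_\theta$ be the associated family of left coideal
subalgebras of $U_q(\g)$. It is stable under the group ${\bf H}$ of Hopf
algebra automorphisms fixing the torus $T$. For
$B,B'\in\mathcal B_\theta$, let ${}_{B'}\HH_B$ be the algebra of
biinvariants in the quantized function algebra, and let $\Upsilon$ be
restriction to $T$. Write $\C[2\Sigma]$ for the group algebra of the
weight lattice of $2\Sigma$. We prove the following form of the main
result of [L] (Theorems 4.2 and 5.3 and Corollary 5.4 there).

\medskip\noindent
{\bf Theorem.} {\it The map $\Upsilon$ is injective on ${}_{B'}\HH_B$.
Its image lies in $\C[2\Sigma]$ if and only if the pair $(B,B')$ is
regular in the sense of Section 2. For a regular pair, the image equals
$\C[2\Sigma]^W$ if and only if the constants $r_i$ of {\rm(5.1)} are all
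$1$. The latter condition holds for the pairs of {\rm[L, Theorem 5.3]},
and it can always be achieved by moving $B'$ in its ${\bf H}$ orbit.}
\medskip

Regularity excludes countably many values of certain parameters, and
only when they occur in both $B$ and $B'$. The condition does not appear
in [L], but the statement made there is false without it (see the end of
Section 4). Thus we prove that statement in every case in which it is
true.

The idea is as follows. Invariance under a simple reflection is a
question in rank one. There the zonal spherical functions restrict to
Laurent polynomials with leading terms $1,z,z^2,\dots$, and they span an
algebra. The second of them, $z+b_0+b_-z^{-1}$, therefore generates this
algebra, and it only remains to compute the number $b_-$.

The argument in [L] adjoins generic parameters, passes to a real closed
field to obtain unitarity, invokes the classification of spherical
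modules in [L1] and Araki's tables, and then treats three kinds of
simple roots separately. Its passage from values at special points to
invariance [L, Lemma 5.2] equates coefficients of powers of $q$, although
these coefficients depend on $q$. The rank one argument replaces that
step. Meereboer [M] gave a second proof of invariance, for balanced
parameters and general characters, using quasi $K$-matrices, the
Wang--Zhang braid operators and case by case checks. About the coideal
subalgebras we quote only their construction, the coideal property and
their standard spanning set. In particular, the classification of
spherical modules is proved here.

Several ingredients have earlier sources. Lemma 3.1 adapts arguments of
[L2] and [L], and Lemma 3.2 is Koornwinder's [K]. The use of Verma
modules in Theorem 3.3 follows Kostant [Ks]; see Watanabe [Wa] for a
quantum version with special parameters. Lemma 5.1 is a version of
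[L, Lemma 5.1] for matrix coefficients, with a shorter proof. Generators
of the biinvariants were computed for rank one pairs of type A in [K] and
[DN], and reduction to rank one is applied to radial parts in [L3] and
[S]. What is new, as far as we know, is the derivation of invariance
from the three term generator.

Sections 1 and 2 fix notation. Section 3 classifies spherical modules,
Section 4 proves injectivity, and Section 5 identifies the image.
Section 6 deduces the uniqueness of invariant zonal spherical families,
with a correction for nonreduced $\Sigma$.

\section{Notation and Restricted Roots}

Let $\pi=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots of $\g$. Write
$Q$, $P$ and $P^+$ for the root lattice, the weight lattice and the
dominant weights, and $\rho$ for half the sum of the positive roots. Put
$\mu\le\lambda$ when $\lambda-\mu\in{\bf N}\pi$. Let $\Theta$ be the
involution of the root system induced by $\theta$, let $\pi_\Theta$ be
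the set of simple roots it fixes, and set
$I=\{i\mid\alpha_i\notin\pi_\Theta\}$. We use an inner product invariant
under $\Theta$ and the Weyl group of $\g$; its scaling plays no role.

A diagram automorphism induces an involution $p$ of $I$ such that
\[
\beta_i:=\alpha_i-\Theta(\alpha_i)=\alpha_i+\alpha_{p(i)}+\gamma_i
=\beta_{p(i)},\qquad \gamma_i\in{\bf N}\pi_\Theta .
\]
The $\beta_i/2$ are the simple roots of $\Sigma$. Call a weight $\mu$
{\it split} if $\Theta(\mu)=-\mu$. Equivalently, $\mu\perp\pi_\Theta$ and
$(\mu,\alpha_i)=(\mu,\alpha_{p(i)})$ for all $i\in I$. Call $i$
{\it real} if $\alpha_i$ is split. We recall from the elementary theory
of restricted roots [A, Sections 1 and 2] that
$n_i=\langle\beta_i,\alpha_i^\vee\rangle$ is $1$, $2$ or $4$, that
$n_i=4$ exactly when $i$ is real, and that $n_i=1$ exactly when
$\beta_i\in\Sigma$. For split $\mu$ put
\[
\ell_i(\mu)=\begin{cases}\frac12\langle\mu,\alpha_i^\vee\rangle
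& i\text{ real},\\ \langle\mu,\alpha_i^\vee\rangle&\text{otherwise},
\end{cases}
\qquad\quad
\delta_i=\begin{cases}2\beta_i&n_i=1,\\ \beta_i&\text{otherwise}.
\end{cases}
\]
The $\delta_i$ are the simple roots of the system of nonmultipliable
roots in $2\Sigma$. The $\ell_i$ are their coroots, since $\ell_i$ is
proportional to $(\,\cdot\,,\delta_i)$ and $\ell_i(\delta_i)=2$. Hence
$W$ is generated by the reflections $w_i\mu=\mu-\ell_i(\mu)\delta_i$, and
the weight lattice of $2\Sigma$ is
\[
\Lambda=\{\mu\in P\mid \mu\text{ is split, and }
\langle\mu,\alpha_i^\vee\rangle\text{ is even for all real }i\}.
\]
Its dominant elements form $\Lambda^+=\Lambda\cap P^+$.

Let $\C$ be the algebraic closure of ${\bf C}(q)$, and fix compatible
rational powers of $q$. Set $q_k=q^{(\alpha_k,\alpha_k)/2}$. The Hopf
algebra $U=U_q(\g)$ over $\C$ has generators $x_k,y_k,t_k^{\pm1}$,
counit $\epsilon$ and antipode $\sigma$, with
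\begin{gather*}
x_ky_k-y_kx_k=(t_k-t_k^{-1})/(q_k-q_k^{-1}),\qquad
\sigma(x_k)=-t_k^{-1}x_k,\\
\Delta x_k=x_k\otimes1+t_k\otimes x_k,\qquad
\Delta y_k=y_k\otimes t_k^{-1}+1\otimes y_k .
\end{gather*}
The $t_k$ generate the group $T\cong Q$, and $t_k$ acts on vectors of
weight $\mu$ by $q^{(\alpha_k,\mu)}$. Let $U^+$ and $U^-$ be generated by
the $x_k$ and by the $y_k$. Put $e_k=t_k^{-1}x_k$ and
$(\adr a)u=\sum\sigma(a_{(1)})ua_{(2)}$. Let $a\mapsto a^\dagger$ be the
antiautomorphism of $U^+$ with $x_k^\dagger=-x_k$.

We use highest weight theory and the Peter--Weyl theorem as in [Jo]. The
simple module of highest weight $\lambda\in P^+$ is $L(\lambda)$, and
its dual $L(\lambda)^*$ is a right module. A subscript $\mu$ on a vector
or functional denotes its component on the $\mu$ weight space. We write
$fuv$ for $f(uv)$.

\section{The Coideal Subalgebras}

This section recalls the construction of [L2, Section 7]. Let $\M$ be
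generated by the $x_k,y_k,t_k^{\pm1}$ with $\alpha_k\in\pi_\Theta$, put
$\M^+=\M\cap U^+$, and let $T_\Theta\subset T$ correspond to the
$\Theta$ fixed part of $Q$. For $i\in I$, the element $e_{p(i)}$
generates a finite-dimensional simple $\adr\M$ module. The element
$X_i$, written $\tilde\theta(y_i)$ in [L] and [L2], is a highest weight
vector of this module, of weight $\beta_i-\alpha_i$. It is normalized so
that
\begin{equation}\label{X}
X_i=(\adr a)e_{p(i)},\qquad X_{p(i)}=(\adr a^\dagger)e_i
\end{equation}
for some $a\in\M^+$ of weight $\gamma_i$, with $a=1$ if $\gamma_i=0$.
These are the defining formulas [L, (2.1), (2.2)].

Let $\mathcal S=\{i\in I\mid\alpha_i\in\Lambda\}$, a set of real indices.
Choose $s_i\in\C$ and $d_i\in\C^\times$ for $i\in I$, with $s_i=0$ unless
$i\in\mathcal S$, and $d_i=d_{p(i)}$ unless $n_i=1$. The algebra
$B=B_{{\bf s},{\bf d}}$ is generated by $\M$, $T_\Theta$ and the elements
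\[
B_i=y_it_i+d_iX_it_i+s_it_i\qquad(i\in I).
\]
Identify ${\bf H}$ with ${\rm Hom}(Q,\C^\times)$, where $h$ multiplies
elements of weight $\mu$ by $h(\mu)$. Then $h(B)$ has parameters
$h(\alpha_i)s_i$ and $h(\beta_i)d_i$. So every orbit contains an algebra
with $d_i=1$ outside $\mathcal D=\{i\mid i<p(i),\ n_i=1\}$. These are the
representatives used in [L], and the $B_{{\bf s},{\bf d}}$ make up the
family $\mathcal B_\theta$.

Put $B_k=y_kt_k$ for $\alpha_k\in\pi_\Theta$. For a word $J$ in
$1,\dots,n$, let $y_J$ and $B_J$ be the corresponding products. Fix a set
$\mathcal J$ of words such that the $y_J$, $J\in\mathcal J$, form a basis
of $U^-$. We quote two facts.
\begin{enumerate}
\item[(B1)] $\Delta(B)\subset U\otimes B$ \ [L2, Theorem 7.2].
\item[(B2)] $B=\sum_{J\in\mathcal J}B_J\M^+T_\Theta$ \
[L2, proof of Theorem 7.4].
\end{enumerate}
See also [Ko, Propositions 5.2 and 6.2], where all parameters in
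${\bf C}(q)$ are treated. The proofs apply unchanged over $\C$.

For real $i$, call $s_i$ {\it exceptional} if
\begin{equation}\label{exc}
s_i^2=-\,d_iq_i^{-1}\,\frac{q_i^k+2+q_i^{-k}}{(q_i-q_i^{-1})^2}
\end{equation}
for some odd integer $k$. Primes will mark the parameters of a second
algebra $B'$. The pair $(B,B')$ is {\it regular} if there is no $i$ for
which $s_i$ and $s_i'$ are both exceptional. This property depends only
on the ${\bf H}$ orbits of $B$ and $B'$. Zero is not exceptional, so
every pair is regular when $\mathcal S$ is empty.

\section{Invariant Vectors}

A vector $\xi$ is {\it invariant} if $b\xi=\epsilon(b)\xi$ for all
$b\in B$, and a functional $\xi^*$ is invariant if
$\xi^*b=\epsilon(b)\xi^*$. Each weight component of an invariant is
invariant under $\M$ and $T_\Theta$, so only split weights occur. If $v$
and $f$ are $\M$ invariant, then for $a\in\M$ and $u\in U$,
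\begin{equation}\label{ad}
((\adr a)u)\,v=\sigma(a)uv,\qquad f\,((\adr a)u)=fua .
\end{equation}
Taking weight components of $(B_i-s_i)\xi=0$ and of
$\xi^*(B_i-s_i)t_i^{-1}=0$ gives
\begin{align}
y_i\xi_\mu+d_iq^{-(\alpha_i,\beta_i)}X_i\xi_{\mu-\beta_i}
+s_iq^{-(\alpha_i,\mu)}(t_i-1)\xi_{\mu-\alpha_i}&=0,\label{vec}\\
\xi^*_{\mu-\beta_i}y_i+d_i\xi^*_\mu X_i
+s_i\xi^*_{\mu-\beta_i+\alpha_i}(1-t_i^{-1})&=0.\label{cov}
\end{align}
If $v$ is a highest weight vector in any module, then $B_Jv$ is a nonzero
multiple of $y_Jv$ plus vectors of higher weight in $Uv$. By induction,
\begin{equation}\label{cyc}
Uv=Bv .
\end{equation}
Let $N\subset\Lambda$ be the group generated by all the $\beta_i$ and by
the $\alpha_i$ with $i\in\mathcal S$.

\begin{lemma}\label{top}
A nonzero invariant in $L(\lambda)$ or $L(\lambda)^*$ has a nonzero
$\lambda$ component. Hence it is unique up to a scalar, and $\lambda$ is
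split. Its weights lie in $\lambda+N$.
\end{lemma}

\begin{proof}
For $L(\lambda)^*$ the first assertion follows from \eqref{cyc}. For
$\xi\in L(\lambda)$, choose $\nu$ maximal with $\xi_\nu\ne0$. Then
\eqref{vec} at $\mu=\nu+\beta_i$ gives $X_i\xi_\nu=0$. By \eqref{ad}, the
annihilator of $\xi_\nu$ is stable under $\adr\M$, so it contains
$e_{p(i)}$. Thus every $x_k$ kills $\xi_\nu$, and $\nu=\lambda$.

The elements $B_i-s_i$ are homogeneous for the grading by $P/N$. So the
part of an invariant lying in any one coset of $N$ is again invariant,
and it vanishes unless the coset contains $\lambda$.
\end{proof}

For real $i$, the element $B_i=y_it_i+d_iq_i^{-2}x_i+s_it_i$ lies in a
copy of $U_q(\mathfrak{sl}_2)$. Let $E_m$ be the simple module of
dimension $m+1$ for this subalgebra.

\begin{lemma}\label{sl2}
The scalar $s_i$ is an eigenvalue of $B_i$ on $E_m$ for every even $m$.
If $s_i$ is not exceptional, it is an eigenvalue for no odd $m$. If it is
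exceptional, it is an eigenvalue for all large odd $m$.
\end{lemma}

\begin{proof}
Drop the index $i$, also from $q_i$, and write $B(s)$ for $B_i$. Choose
$c,\eta$ with $c^2=dq^{-1}(q-q^{-1})^{-2}$ and $s=c(\eta-\eta^{-1})$. Put
$s(k)=c(\eta q^k-\eta^{-1}q^{-k})$. On $E_1$, the operator $B(s(k))$ has
trace $(q+q^{-1})s(k)$ and determinant $s(k)^2-dq^{-1}$, so its
eigenvalues are $s(k\pm1)$. Since
\[
\Delta B(s)=(yt+dq^{-2}x)\otimes1+t\otimes B(s),
\]
the action of $B(s)$ on $E_1\otimes E_m\cong E_{m+1}\oplus E_{m-1}$ is
block triangular. The diagonal blocks are $B(s')|_{E_1}$, where $s'$ runs
over the eigenvalues on $E_m$. By induction the eigenvalues on $E_m$,
with multiplicity, are $s(m),s(m-2),\dots,s(-m)$. Now $s=s(0)$. For
$k\neq0$, we have $s\in\{s(k),s(-k)\}$ exactly when $\eta^2=-q^{\pm k}$,
which is \eqref{exc}.
\end{proof}

We can now classify spherical modules for all values of the parameters.

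\begin{theorem}\label{CH}
Let $\lambda\in P^+$ and $\lambda_k=\langle\lambda,\alpha_k^\vee\rangle$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $L(\lambda)$ contains a nonzero invariant.
\item[(ii)] $\lambda$ is split, and $s_i$ is an eigenvalue of $B_i$ on
$E_{\lambda_i}$ for each real $i$.
\item[(iii)] $L(\lambda)^*$ contains a nonzero invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). For real $i$, the weight spaces of weights in
$\lambda-{\bf N}\alpha_i$ form a $U_q(\mathfrak{sl}_2)$ direct summand
isomorphic to $E_{\lambda_i}$. By Lemma \ref{top}, $\lambda$ is split and
the invariant has nonzero projection to this summand. This gives (ii).

Assume (ii), and let $v$ generate the Verma module of highest weight
$\lambda$. The $B_Jv$, $J\in\mathcal J$, form a basis, by the
triangularity used for \eqref{cyc}. Define a functional by
$f(B_Jv)=\epsilon(B_J)$. As $\lambda$ is split, $\M^+T_\Theta$ acts on
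$v$ through $\epsilon$. So (B2) gives $f(bv)=\epsilon(b)$ for all
$b\in B$, and $f$ is invariant by \eqref{cyc}.

The kernel of the map onto $L(\lambda)$ is generated by the highest
weight vectors $v_k=y_k^{\lambda_k+1}v$. By \eqref{cyc} again, $f$
descends to $L(\lambda)$ provided that $f(v_k)=0$ for all $k$. If
$\alpha_k$ is not split, neither is the weight of $v_k$, so $f(v_k)=0$.
If $k$ is real, let $F$ be the characteristic polynomial of $B_k$ on
$E_{\lambda_k}$. The vector $F(B_k)v$ is a combination of
$v,y_kv,\dots,y_k^{\lambda_k+1}v$ with nonzero last coefficient, and it
vanishes in $L(\lambda)$. So it is a nonzero multiple of $v_k$. Since
$f(F(B_k)v)=F(s_k)=0$, we obtain (iii).

Finally, the rule $u\cdot f=f\sigma^{-1}(u)$ makes $L(\lambda)^*$ a
simple left module $L(\lambda^*)$, where $\lambda^{**}=\lambda$. If
$\xi^*$ is invariant and $b\in B$, then (B1) gives
\[
\xi^*\sigma^{-1}(b)=\sum\xi^*b_{(2)}\sigma^{-1}(b_{(1)})
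=\epsilon(b)\xi^*.
\]
Thus (iii) for $\lambda$ implies (i) for $\lambda^*$. This in turn
implies (iii) for $\lambda^*$, and hence (i) for $\lambda$.
\end{proof}

\section{Restriction to the Torus}

Fix $B,B'\in\mathcal B_\theta$. The space $\HH={}_{B'}\HH_B$ consists of
the elements $c$ of the quantized function algebra such that
$c(bub')=\epsilon(b)c(u)\epsilon(b')$ for $b\in B$, $u\in U$, $b'\in B'$.
It is a subalgebra by (B1). Restriction to $T$ is an algebra homomorphism
$\Upsilon$ into the span of the characters $z^\mu$, $\mu\in P$, where
$z^\mu(t_k)=q^{(\alpha_k,\mu)}$.

By the Peter--Weyl theorem and Lemma \ref{top}, $\HH$ has a basis of
{\it zonal spherical functions} $u\mapsto\xi^*u\xi$. There is one for
each $\lambda$ admitting both a $B$ invariant $0\ne\xi^*\in L(\lambda)^*$
and a $B'$ invariant $0\ne\xi\in L(\lambda)$. After scaling, its
restriction is
\begin{equation}\label{phi}
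\varphi^\lambda=\sum_\mu(\xi^*_\mu\xi_\mu)z^\mu
=z^\lambda+\sum_{\mu<\lambda,\ \mu\in\lambda+N}b_\mu z^\mu .
\end{equation}

\begin{theorem}\label{inj}
The map $\Upsilon$ is injective on $\HH$. If $(B,B')$ is regular, then
$\lambda$ runs exactly over $\Lambda^+$ and
$\Upsilon(\HH)\subset\C[2\Sigma]$. Otherwise
$\Upsilon(\HH)\not\subset\C[2\Sigma]$.
\end{theorem}

\begin{proof}
The $\varphi^\lambda$ have distinct leading terms, which gives
injectivity. By Theorem \ref{CH} and Lemma \ref{sl2}, every
$\lambda\in\Lambda^+$ occurs. Any other $\lambda$ that occurs has
$\lambda_i$ odd for some real $i$, and then $s_i$ and $s_i'$ are both
exceptional. Conversely, if both are exceptional, then large odd
multiples of the $i$th fundamental weight occur. The theorem now follows
from \eqref{phi} and $N\subset\Lambda$.
\end{proof}

For example, let $\g=\mathfrak{sl}_2$, $s=\sqrt{-1}/(q_1-1)$,
$B=B_{s,1}$ and $B'=B_{q_1s,\,q_1^2}$. This pair satisfies the hypotheses
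of [L, Theorem 5.3], but it is not regular. The two-dimensional module
gives the function $z^{\alpha_1/2}-z^{-\alpha_1/2}$, which is neither in
$\C[2\Sigma]$ nor $W$ invariant.

\section{Weyl Group Invariance}

Throughout this section $(B,B')$ is regular. For $i\in I$ define
\begin{equation}\label{r}
\kappa_i=q^{-(\rho,\beta_i)}\frac{d_i'}{d_{p(i)}},\qquad\quad
r_i=r_{p(i)}=\begin{cases}\kappa_i\kappa_{p(i)}&n_i=1,\\
\kappa_i&\text{otherwise}.\end{cases}
\end{equation}
We begin with the computation that produces these constants. Let $\xi^*$
and $\xi$ be as in \eqref{phi}.

\begin{lemma}\label{step}
Let $i\in I$ and $j=p(i)$, and let $\mu$ be split. If $i$ is real, assume
that $\mu=\alpha_i$. Then
\[
\xi^*_\mu\,x_iy_i\,\xi_\mu
=\kappa_i\,\xi^*_{\mu-\beta_i}\,y_jx_j\,\xi_{\mu-\beta_i}.
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_i$, $\gamma=\gamma_i$, $f=\xi^*_\mu$ and
$v=\xi_{\mu-\beta}$. Let $G$ act on each weight $\nu$ by
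$q^{-(\nu,\nu)/2-(\rho,\nu)}$. Then $Gx_kG^{-1}=e_k$, so
$\sigma(a)=Ga^\dagger G^{-1}$ as operators for all $a\in U^+$.

The vector $e_jv$ has weight $\nu=\mu-\beta+\alpha_j$. The weights $\nu$
and $\nu+\gamma$ have the same length, because $\mu-\beta\perp\gamma$ and
$\alpha_j+\gamma=-\Theta(\alpha_i)$. Hence \eqref{X} and \eqref{ad} give
\[
fe_iX_iv=fe_i\sigma(a)e_jv=q^{-(\rho,\gamma)}fe_ia^\dagger e_jv
=q^{-(\rho,\gamma)}fX_je_jv .
\]
Now $fe_i=q^{-(\alpha_i,\mu)}fx_i$ and $e_jv=q^{-(\alpha_j,\nu)}x_jv$.
Also $(\alpha_j,\nu)=(\alpha_i,\mu-\beta)+(\alpha_j,\alpha_j)$ and
$(\rho,\beta)=(\alpha_j,\alpha_j)+(\rho,\gamma)$. Therefore
\[
fx_iX_iv=q^{(\alpha_i,\beta)-(\rho,\beta)}fX_jx_jv .
\]
The last terms of \eqref{vec} and \eqref{cov} vanish: either the $s$
parameters are zero, or the component in question has weight zero. So
$y_i\xi_\mu=-d_i'q^{-(\alpha_i,\beta)}X_iv$ and
$\xi^*_{\mu-\beta}y_j=-d_jfX_j$. Substituting these proves the lemma.
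\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{one}
Suppose that $I=\{i,p(i)\}$. Let $\omega=\delta_i/2$, so that
$\Lambda={\bf Z}\omega$, and put $z=z^\omega$. Then
$\Upsilon(\HH)=\C[z+r_i^{-1}z^{-1}]$.
\end{lemma}

\begin{proof}
Let $j=p(i)$, and take $\xi,\xi^*$ for $\lambda=\omega$. No weight of
$L(\omega)$ is longer than $\omega$. Hence
\[
\varphi^\omega=z+b_0+b_-z^{-1},
\]
and $x_k\xi_\omega=0=y_k\xi_{-\omega}$ for $k=i,j$. Let $\zeta\neq0$ be
the scalar by which $x_ky_k-y_kx_k$ acts on the weight $\omega$; it is
the same for $k=i,j$. Then
\[
\xi^*_\omega x_ky_k\xi_\omega=\zeta,\qquad
\xi^*_{-\omega}y_kx_k\xi_{-\omega}=\zeta b_- .
\]
If $n_i\ne1$, then $\beta_i=2\omega$, and Lemma \ref{step} at
$\mu=\omega$ gives $1=\kappa_ib_-$. If $n_i=1$, then $\beta_i=\omega$.
Apply the lemma to $i$ at $\mu=\omega$ and to $j$ at $\mu=0$. Since
$x_jy_j=y_jx_j$ on the zero weight space, we get
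$1=\kappa_i\kappa_jb_-$. In both cases $b_-=r_i^{-1}$.

Given $\varphi\in\Upsilon(\HH)$, subtract a polynomial in
$\varphi^\omega$ so that only negative powers of $z$ remain. The
remainder lies in the algebra $\Upsilon(\HH)$. By \eqref{phi}, every
nonzero element of this algebra has nonnegative top degree. So the
remainder is zero.
\end{proof}

Let $m_\lambda$ be the sum of the $z^\mu$ over the orbit $W\lambda$. The
$m_\lambda$, $\lambda\in\Lambda^+$, form a basis of $\C[2\Sigma]^W$.

\begin{theorem}\label{main}
Every element $\sum b_\mu z^\mu$ of $\Upsilon(\HH)$ satisfies
\begin{equation}\label{sym}
b_\mu=r_i^{\ell_i(\mu)}\,b_{w_i\mu}\qquad(i\in I,\ \mu\in\Lambda).
\end{equation}
Thus $\Upsilon(\HH)$ consists of $W$ invariants if and only if all $r_i$
equal $1$. In that case
$\varphi^\lambda\in m_\lambda+\sum_{\mu<\lambda}\C m_\mu$, and $\Upsilon$
is an algebra isomorphism from $\HH$ onto $\C[2\Sigma]^W$.
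\end{theorem}

\begin{proof}
Fix $i$ and $\mu$, and put
$\pi_i=\pi_\Theta\cup\{\alpha_i,\alpha_{p(i)}\}$. The semisimple
subalgebra of $\g$ with simple roots $\pi_i$ is $\theta$ stable and has
restricted rank one. Let $U_i\subset U$ be its quantized enveloping
algebra. The generators of $B$ and $B'$ indexed by $\pi_i$, together with
$T_\Theta\cap U_i$, define a regular pair of coideal subalgebras of $U_i$
with the same constant $r_i$.

It suffices to prove \eqref{sym} for $\varphi^\lambda$. The weight spaces
of $L(\lambda)$ with weights in $\mu+{\bf Q}\pi_i$ form a $U_i$ direct
summand. The projections of $\xi^*$ and $\xi$ to it therefore define a
biinvariant for $U_i$. The split weights in $\mu+{\bf Q}\pi_i$ form the
line $\mu+{\bf Q}\delta_i$. On this line $\ell_i$ is a coordinate, and
$w_i$ changes its sign. So the new biinvariant restricts to
\[
\sum_{\nu\in\Lambda\cap(\mu+{\bf Q}\delta_i)}b_\nu z^{\ell_i(\nu)} .
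\]
By Lemma \ref{one} this is a polynomial in $z+r_i^{-1}z^{-1}$, which
proves \eqref{sym}.

Taking $\mu=\lambda$ with $\ell_i(\lambda)=1$ shows that invariance
forces $r_i=1$. Conversely, if all $r_i$ equal $1$, then each
$\varphi^\lambda$ is invariant, and \eqref{phi} gives the stated
expansion. Only finitely many dominant weights lie below $\lambda$, so
the $\varphi^\lambda$, $\lambda\in\Lambda^+$, form a basis of
$\C[2\Sigma]^W$.
\end{proof}

It remains to check the normalization of [L]. Let ${\bf c}$ and ${\bf d}$
be tuples of nonzero scalars equal to $1$ outside $\mathcal D$. The
automorphism $\chi_{\bf c}$ of [L] is the element $h\in{\bf H}$ that is
trivial on $\pi_\Theta$ and has
$h(\alpha_i)=q^{(\rho,\beta_i)/2}c_i^{-1}$ for $i\in I$.

\begin{corollary}
Let $B=B_{{\bf s},{\bf d}}$ and
$B'=\chi_{\bf c}(B_{{\bf s}',{\bf c}^2{\bf d}})$ form a regular pair.
Then $\Upsilon$ maps ${}_{B'}\HH_B$ isomorphically onto $\C[2\Sigma]^W$.
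\end{corollary}

\begin{proof}
We have $d_i'=h(\beta_i)c_i^2d_i=q^{(\rho,\beta_i)}c_id_i/c_{p(i)}$, so
$\kappa_i=c_id_i/(c_{p(i)}d_{p(i)})$. Hence $\kappa_i\kappa_{p(i)}=1$
always, and $\kappa_i=1$ when $n_i\ne1$.
\end{proof}

\section{Invariant Families}

As in [L, Section 6], we compare the families
$(\varphi^\lambda)_{\lambda\in\Lambda^+}$ attached to the pairs in one
${\bf H}\times{\bf H}$ orbit. Extend $h_1,h_2\in{\bf H}$ to characters of
$P$ and put $g=h_2/h_1$. The invariants for $h_1(B)$ and $h_2(B')$ are
$\sum h_1(\mu)^{-1}\xi^*_\mu$ and $\sum h_2(\mu)\xi_\mu$. So passing to
the pair $(h_1(B),h_2(B'))$ has the effect
\begin{equation}\label{act}
\varphi^\lambda\mapsto\sum_\mu g(\mu-\lambda)b_\mu z^\mu,\qquad
r_i\mapsto g(\delta_i)r_i .
\end{equation}
Only the restriction of $g$ to $N$ matters, and every character of $N$
arises in this way. Let $\mathcal G$ be the group of characters of $N$
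that are trivial on all the $\delta_i$.

\begin{theorem}
Let $(B,B')$ be regular. There is an $h\in{\bf H}$ with
$\Upsilon({}_{h(B')}\HH_B)=\C[2\Sigma]^W$. Hence $\Upsilon({}_{B'}\HH_B)$
is the image of $\C[2\Sigma]^W$ under an automorphism that rescales each
$z^\mu$. The $W$ invariant families attached to the
${\bf H}\times{\bf H}$ orbit of $(B,B')$ form one $\mathcal G$ orbit.
Moreover $\mathcal G\cong{\bf Z}_2^{\,k}$, where $k$ is $|\mathcal S|$
plus the number of nonreduced components of $\Sigma$.
\end{theorem}

\begin{proof}
The distinct $\delta_i$ are linearly independent, so we can choose $h$
with $h(\delta_i)=r_i^{-1}$ for all $i$. The first three assertions then
follow from \eqref{act} and Theorem \ref{main}. The group $N$ has a basis
consisting of the $\alpha_i$ with $i\in\mathcal S$ and the distinct
$\beta_i$ with $i\notin\mathcal S$. The element $\delta_i$ is twice the
corresponding basis element if $i\in\mathcal S$ or $n_i=1$, and is equal
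to it otherwise.
\end{proof}

For reduced $\Sigma$ this is [L, Theorem 6.5]. The sign contributed by a
nonreduced component is omitted there, but it does occur. Take
$\g=\mathfrak{sl}_3$ with $(\alpha_1,\alpha_1)=2$, $\pi_\Theta$ empty and
$p(1)=2$. Let ${\bf d}=(1,1)$ and ${\bf d}'=\pm(q^2,q^2)$. The two pairs
lie in one orbit, and solving \eqref{vec} and \eqref{cov} in the adjoint
module gives $\varphi^\omega=z\pm2(q+1+q^{-1})^{-1}+z^{-1}$.

\bigskip
\centerline{REFERENCES}
\medskip
\begingroup\parindent=0pt\parskip=5pt

[A] S. Araki, On root systems and an infinitesimal classification of
irreducible symmetric spaces, {\it J. Math. Osaka City Univ.} {\bf 13}
(1962), 1--34.

[DN] M. S. Dijkhuizen and M. Noumi, A family of quantum projective spaces
and related $q$-hypergeometric orthogonal polynomials, {\it Trans. Amer.
Math. Soc.} {\bf 350} (1998), 3269--3296.

[Jo] A. Joseph, {\it Quantum Groups and Their Primitive Ideals}, Springer
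(1995).

[Ko] S. Kolb, Quantum symmetric Kac--Moody pairs, {\it Adv. Math.}
{\bf 267} (2014), 395--469.

[K] T. H. Koornwinder, Askey--Wilson polynomials as zonal spherical
functions on the $SU(2)$ quantum group, {\it SIAM J. Math. Anal.}
{\bf 24} (1993), 795--813.

[Ks] B. Kostant, A branching law for subgroups fixed by an involution and
a noncompact analogue of the Borel--Weil theorem, arXiv:math/0205283.

[L] G. Letzter, Quantum symmetric pairs and their zonal spherical
functions, {\it Transform. Groups} {\bf 8} (2003), 261--292. All
references and comments above concern the April 2002 version,
arXiv:math/0204103.

[L1] G. Letzter, Harish-Chandra modules for quantum symmetric pairs,
{\it Represent. Theory} {\bf 4} (2000), 64--96.

[L2] G. Letzter, Coideal subalgebras and quantum symmetric pairs, in
{\it New Directions in Hopf Algebras}, MSRI Publ. {\bf 43} (2002),
arXiv:math/0103228.

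[L3] G. Letzter, Quantum zonal spherical functions and Macdonald
polynomials, {\it Adv. Math.} {\bf 189} (2004), 88--147.

[M] S. Meereboer, Symmetries for spherical functions of type $\chi$ for
quantum symmetric pairs, arXiv:2405.15401.

[S] P. Schl\"osser, Zonal spherical functions of quantum symmetric pairs,
arXiv:2606.27901.

[Wa] H. Watanabe, Stability of $\imath$canonical bases of locally finite
type, preprint (2023).

\endgroup
\end{document}
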